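\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\dimv}{\mathbf{dim}\,}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rep}{rep}
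\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Log Fano Quiver Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quiver Grassmannians of rigid representations are smooth rational varieties which generalize flag varieties. We ask whether they are log Fano, as Schubert varieties are. We show that every connected wild quiver with at least three vertices has such a quiver Grassmannian whose Cox ring is not finitely generated, whose anticanonical class is not pseudo-effective, and which carries an ample line bundle with non-zero first cohomology. For powers of a preprojective or preinjective indecomposable, on the other hand, all quiver Grassmannians are fine quiver moduli spaces. Together these results give a classification for all acyclic quivers which are not Euclidean.
\end{abstract}

\maketitle

\section*{Introduction}
Let $\Gamma$ be a finite acyclic quiver, let $M$ be a complex representation of $\Gamma$ with $\Ext^1(M,M)=0$, and let $\be$ be a dimension vector. Our subject is the variety $\Gr_\be(M)$ of subrepresentations of $M$ of dimension vector $\be$. When it is non-empty we call it a \emph{rigid quiver Grassmannian} (RQG for short). Partial flag varieties are the RQGs of the simplest kind, and we want to know how much of their geometry survives in general.

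The comparison with Schubert varieties goes back to \cite{CL}, where the degenerate flag varieties were identified with Schubert varieties, and to \cite{CFR}, where this was extended to the components of a large class of quiver Grassmannians of type $A$. Such an identification is valuable because Schubert varieties are log Fano \cite{AS}. A smooth log Fano variety has a finitely generated Cox ring, and its ample line bundles have no higher cohomology, which is the starting point of any Borel--Weil theory. Nothing of this kind holds for arbitrary $M$, since every projective variety is a quiver Grassmannian of any given wild quiver \cite{Re2,Ri2}. For rigid $M$, however, the known results are uniformly positive. For every $\Gamma$, an RQG is smooth \cite{CR} and rational \cite{Fr}, and its cohomology is even and algebraic \cite{CEFR}. It is conjectured in \cite{CEFR} to have a cellular decomposition; for quivers with two vertices this is proved in \cite{RW}.

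Our main theorem shows that the analogy breaks down once line bundles are taken into account.

\begin{thm}\label{Thm:Wild}
Let $\Gamma$ be connected and wild, with at least three vertices. There is an exceptional representation $E$ such that, for infinitely many $a$, some $X=\Gr_\be(E^{\oplus a})$ has all of the following properties.
\begin{enumerate}
\item The Cox ring of $X$ is not finitely generated.
\item There is an ample line bundle $L$ on $X$ with $H^1(X,L)\ne0$.
\item The class $-K_X$ is not pseudo-effective.
\end{enumerate}
The variety $X$ is a Grassmann bundle over a product of two projective spaces, and it fibres over a Grassmannian in curves of genus at least two.
\end{thm}

In particular, these RQGs are neither Schubert varieties nor moduli spaces of quiver representations. The hypothesis on the number of vertices cannot be dropped, and the theorem is one half of a classification.

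\begin{thm}\label{Thm:Class}
Let $\Gamma$ be connected and not Euclidean. Let $X$ range over the RQGs $\Gr_\be(E^{\oplus a})$ with $E$ an exceptional representation of $\Gamma$. The following are equivalent:
\begin{itemize}
\item[(a)] $\Gamma$ is Dynkin or has two vertices;
\item[(b)] every $X$ is a fine moduli space of an acyclic quiver;
\item[(c)] every $X$ is log Fano;
\item[(d)] every $X$ has a finitely generated Cox ring;
\item[(e)] on every $X$, ample line bundles have no higher cohomology;
\item[(f)] every $-K_X$ is pseudo-effective.
\end{itemize}
If $\Gamma$ is wild, one may let $X$ range over all RQGs of $\Gamma$.
\end{thm}

The implication (a)$\Rightarrow$(b) is the easier part. It combines tilting theory with Reineke's description of framed quiver moduli as quiver Grassmannians \cite{Re1}. For Theorem~\ref{Thm:Wild} we realize the universal zero locus of a very ample vector bundle as an RQG. The tool is the comparison, due to Crawley-Boevey and Kerner \cite{CK}, between the Auslander--Reiten translations of $\Gamma$ and of a perpendicular category. Kronecker subcategories were used to construct non-rigid quiver Grassmannians in \cite{Ri2}. The idea that curves of positive genus obstruct finite generation is classical; see \cite{To,Ot}, and see \cite{GHPS} for projective bundles whose Cox rings are not finitely generated.

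We do not settle the conjecture of \cite{CEFR}: the varieties in Theorem~\ref{Thm:Wild} are cellular. We also do not decide the log Fano property for sincere regular representations of Euclidean quivers, or for arbitrary rigid direct sums in types $D$ and $E$.

Section~\ref{setup} collects notation and the results we quote. Section~\ref{slices} identifies RQGs with quiver moduli in the non-regular case. Section~\ref{zero} is devoted to divisors on universal zero loci. In Section~\ref{regular} we find these loci among the RQGs of a wild quiver and prove both theorems.

\section{The setup}\label{setup}
\subsection{General definitions}
The ground field is $\bC$, and $\bP(V)$ is the space of lines in $V$. A smooth projective variety $X$ is \emph{log Fano} if there is an effective $\bQ$-divisor $D$ such that $(X,D)$ is klt and $-K_X-D$ is ample. In this case $-K_X$ is big, the Cox ring $\bigoplus_{L\in\operatorname{Pic}X}H^0(X,L)$ is finitely generated \cite[Corollary~1.3.2]{BCHM}, and nef line bundles have no higher cohomology, by Kawamata--Viehweg vanishing. Projective moduli spaces of quiver representations are log Fano \cite{BGLM}.

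We refer to \cite{ASS} for representations of quivers. We write
\[
\langle \dimv M,\dimv N\rangle=\langle M,N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N)
\]
for the Euler form. The Auslander--Reiten translation $\tau$ is right adjoint to $\tau^{-1}$, and
\[
\Ext^1(M,N)^*\simeq\Hom(N,\tau M)\simeq\Hom(\tau^{-1}N,M).
\]
A representation is \emph{rigid} if it has no self-extensions, and \emph{exceptional} if it is moreover indecomposable. If $M$ is rigid of dimension vector $\bd$, then a non-empty $\Gr_\be(M)$ is smooth and irreducible of dimension $\langle\be,\bd-\be\rangle$; see \cite{CR,CEFR}. We use several times that a bijective morphism from an irreducible variety to a smooth variety is an isomorphism.

\subsection{Perpendicular categories}
For an exceptional representation $S$ put
\begin{align*}
S^\perp&=\{Y:\ \Hom(S,Y)=0=\Ext^1(S,Y)\},\\
{}^\perp S&=\{Y:\ \Hom(Y,S)=0=\Ext^1(Y,S)\}.
\end{align*}
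These categories are closed under kernels, cokernels and extensions. Each is equivalent to $\rep\Gamma'$ for an acyclic quiver $\Gamma'$ with one vertex fewer than $\Gamma$ \cite{GL}. If $S$ is not projective, then $S^\perp={}^\perp(\tau S)$.

\begin{lem}\label{Lem:Perp}
Let $\Phi:\rep\Gamma'\to S^\perp$ be an equivalence and let $M'\in\rep\Gamma'$ be rigid. Every non-empty $\Gr_{\be'}(M')$ is isomorphic to a quiver Grassmannian of the rigid representation $\Phi(M')$ of $\Gamma$.
\end{lem}
\begin{proof}
For each vertex $i$ of $\Gamma$ the functor $Y\mapsto\Phi(Y)_i$ is exact, so it is represented by a projective. Hence $\Phi$ applies to families of subrepresentations and gives an injective morphism $\Gr_{\be'}(M')\to\Gr_\be(\Phi(M'))$, where $\langle\dimv S,\be\rangle=0$. A point $U$ of the target satisfies $\Hom(S,U)\subseteq\Hom(S,\Phi(M'))=0$, and then $\Ext^1(S,U)=0$ as well. So $U\in S^\perp$, and the morphism is bijective.
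\end{proof}

We need three facts about a connected wild quiver with $n\ge3$ vertices. All of them are presented in the survey \cite{Ke}.
\begin{itemize}
\item[(W1)] There is a quasi-simple regular exceptional representation \cite{Ri1}.
\item[(W2)] If $S$ is such a representation, the quiver of $S^\perp$ is connected and wild \cite{St}.
\item[(W3)] A regular exceptional representation has quasi-length at most $n-2$ \cite{Ho}.
\end{itemize}

\section{Quiver Grassmannians associated with slices}\label{slices}
Following \cite{Ki}, a representation $Y$ with $\theta(Y)=0$ is $\theta$-stable if $\theta(Y')>0$ for all subrepresentations $0\ne Y'\subsetneq Y$. It is $\theta$-semistable if the weak inequalities hold.

\begin{thm}\label{Thm:Slice}
Let $T$ be a tilting representation of $\Gamma$ such that $B=\End(T)$ is hereditary, and let $M$ be a direct sum of summands of $T$. Then every non-empty $\Gr_\be(M)$ is a fine moduli space of stable representations of an acyclic quiver. In particular it is log Fano.
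\end{thm}
\begin{proof}
We identify right $B$-modules with representations of an acyclic quiver $\Delta$. By the Brenner--Butler theorem \cite[Chapter~VI]{ASS}, the classes
\[
\cX=\{Y:\ Y\otimes_BT=0\},\qquad \cY=\{Y:\ \Tor_1^B(Y,T)=0\}
\]
form a torsion pair, with $\cX$ the torsion class. The functors $\Hom(T,-)$ and $-\otimes_BT$ are inverse equivalences between the representations generated by $T$ and $\cY$. The additive function
\[
\theta(Y)=\dim(Y\otimes_BT)-\dim\Tor_1^B(Y,T)
\]
is positive on the non-zero objects of $\cY$ and negative on those of $\cX$.

Let $P=\Hom(T,M)=\bigoplus_jP_j^{\oplus w_j}$, a projective $B$-module. We form $\widehat\Delta$ by adding to $\Delta$ a vertex $\infty$ and $w_j$ arrows $\infty\to j$ for each $j$. A representation of $\widehat\Delta$ with the space $\bC$ at $\infty$ is a pair $(Y,\varphi)$ with $\varphi\in\Hom_B(P,Y)$. For $U\in\Gr_\be(M)$ we have $\Ext^1(T,M/U)=0$. Therefore the pairs
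\begin{equation}\label{Eq:Family}
Y=\Hom(T,M/U),\qquad \varphi:\Hom(T,M)\to\Hom(T,M/U)
\end{equation}
form an algebraic family, of a constant dimension vector $(\mathbf y,1)$. We extend $\theta$ to $\widehat\Delta$ so that it vanishes on $(\mathbf y,1)$.

Let $(Y,\varphi)$ be semistable of this dimension vector. The torsion part of $Y$ is a subrepresentation of the pair, so it is zero. The torsion-free quotient of $\coker\varphi$ is a quotient of the pair, so it is zero too. Thus
\begin{equation}\label{Eq:Stable}
Y\in\cY\quad\text{and}\quad\coker\varphi\in\cX.
\end{equation}
Conversely, assume \eqref{Eq:Stable}. A non-zero subrepresentation vanishing at $\infty$ lies in $\cY$. If a proper subrepresentation does not vanish at $\infty$, then the quotient by it is a non-zero quotient of $\coker\varphi$, and lies in $\cX$. In both cases $\theta$ is positive on the subrepresentation. So semistability, stability and \eqref{Eq:Stable} are equivalent. As $(\mathbf y,1)$ is indivisible, there is a smooth projective fine moduli space $\mathcal M$ \cite{Ki}.

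The second condition in \eqref{Eq:Stable} says that $\varphi\otimes T:M\to Y\otimes_BT$ is onto. By the Brenner--Butler equivalence, the family \eqref{Eq:Family} thus defines a bijective morphism $\Gr_\be(M)\to\mathcal M$, with inverse $(Y,\varphi)\mapsto\ker(\varphi\otimes T)$.
\end{proof}

\begin{cor}\label{Cor:Slice}
Let $\Gamma$ be connected. The conclusion of Theorem~\ref{Thm:Slice} holds if $M=E^{\oplus a}$ with $E$ indecomposable and preprojective or preinjective. If $\Gamma$ has two vertices, it holds for every rigid $M$.
\end{cor}
\begin{proof}
The direct sum over a complete slice of the Auslander--Reiten quiver is a tilting representation with hereditary endomorphism algebra. If $\Gamma$ is not Dynkin, $E$ lies on a translate of the slice of projectives or of the slice of injectives. If $\Gamma$ is Dynkin, we view slices of $\mathbb Z\Gamma$ as height functions. Starting from any slice through $E$, we take the maximum with the slice of projectives and then the minimum with the slice of injectives. This gives a slice through $E$ inside $\rep\Gamma$. Finally, a rigid representation of a quiver with two vertices is a sum of copies of two neighbouring preprojectives or of two neighbouring preinjectives, and these form a slice.
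\end{proof}

\section{Divisors on universal zero loci}\label{zero}
No quivers appear in this section until the final example.

\begin{definition}
Let $\cG$ be a vector bundle on a smooth projective variety $Z$ of positive dimension. A subspace $H\subseteq H^0(Z,\cG)$ is \emph{separating} if $H\to H^0(\cG|_\zeta)$ is onto for every subscheme $\zeta\subset Z$ of length two.
\end{definition}

A separating subspace generates $\cG$. It also embeds the bundle $\bP(\cG^*)$ into $\bP(H^*)$, since it separates points and tangent vectors of $\bP(\cG^*)$. The property passes to direct sums and to quotient bundles. It passes to external tensor products as well, because a subscheme of length two in a product embeds into one of the factors.

We fix $Z$ with $H^1(Z,\bQ)=0$, a bundle $\cG$ of rank $h\ge1$, a separating subspace $H$, and an integer $c\ge1$ such that $n=\dim Z=ch+1$. Put
\begin{equation}\label{Eq:X}
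X=\{(z,R)\in Z\times\Gr_c(H):\ \text{all sections in $R$ vanish at $z$}\}.
\end{equation}
The embedding of $\bP(\cG^*)$ shows that $\dim H-h\ge n>c$. Hence $X$ is a Grassmann bundle over $Z$, with fibres of positive dimension $c(\dim H-h-c)$. Let $\pi:X\to\Gr_c(H)$ be the second projection, and let $A=\pi^*\cO(1)$.

\begin{prop}\label{Prop:Vertical}
The map $\pi$ is onto. Its general fibre is a smooth connected curve $C$ with
\begin{equation}\label{Eq:Adj}
\omega_C=\big(\omega_Z\otimes(\det\cG)^{\otimes c}\big)|_C.
\end{equation}
If $C$ has positive genus, then every prime divisor of $X$ which does not dominate $\Gr_c(H)$ is the pull-back of a divisor on $\Gr_c(H)$.
\end{prop}
\begin{proof}
Let $\cV=\cG^{\oplus c}$ and $W=H^{\oplus c}$. Consider
\[
p:Y=\{(z,\sigma)\in Z\times W:\ \sigma(z)=0\}\longrightarrow W,
\]
with fibres $C_\sigma$. Over the open set of linearly independent tuples, $p$ is the pull-back of $\pi$ along a principal $GL_c$-bundle. The variety $Y$ is a vector bundle over $Z$, of dimension $\dim W+1$. The bundle $\cV$ is ample of rank $n-1$. By Sommese's theorem \cite[Theorem~7.1.1]{La}, every $C_\sigma$ is therefore non-empty and connected.

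A non-zero $\sigma$ defines a hyperplane section $D_\sigma$ of $\bP(\cV^*)\subset\bP(W^*)$, with local equation $\sum_i\xi_i\sigma_i(z)=0$. It is singular at $(z,\xi)$ exactly when $\sigma(z)=0$ and $\xi\circ d\sigma(z)=0$. The triples $(z,\xi,\sigma)$ satisfying these two conditions form a vector bundle over $\bP(\cV^*)$, of total dimension $\dim W-1$. Its image in $Y$ is the locus where $p$ is not smooth. Consequently:
\begin{itemize}
\item[(i)] $p$ is smooth of relative dimension one outside a subset of codimension at least two in $Y$.
\end{itemize}
Its image $\Sigma$ in $W$ is the affine cone over the dual variety of $\bP(\cV^*)$, and is irreducible. For $\sigma\notin\Sigma$ the fibre is a smooth connected curve, and adjunction gives \eqref{Eq:Adj}. Assuming that its genus is positive, we claim:
\begin{itemize}
\item[(ii)] the fibres of $p$ are integral outside a subset of codimension at least two in $W$.
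\end{itemize}

We may suppose that $\Sigma$ is a hypersurface. Then, for general $\sigma\in\Sigma$, the section $D_\sigma$ has exactly one singular point, which is an ordinary double point \cite[Section~2.1]{Vo}. So $d\sigma$ drops rank at a single point of $C_\sigma$, and it drops by one. In suitable analytic coordinates and a suitable frame we can write
\[
\sigma=(t_1,\dots,t_{n-2},g(u,v)),\qquad D_\sigma:\ \textstyle\sum_i\xi_it_i+g(u,v)=0.
\]
Thus $g$ has non-degenerate Hessian, and $C_\sigma$ is a connected reduced curve with one node.

Suppose that $C_\sigma$ is reducible. Then the vanishing cycle separates the nearby fibre $C$, so it is homologous to zero. By the Picard--Lefschetz formula, a small loop around $\Sigma$ acts trivially on $H^1(C,\bQ)$. Since $\Sigma$ is irreducible, the conjugates of this loop generate $\pi_1(W\setminus\Sigma)$, and the whole monodromy is trivial. By Deligne's invariant cycle theorem \cite[Section~4.3]{Vo}, the map $H^1(\overline Y,\bQ)\to H^1(C,\bQ)$ is then onto, for any smooth projective compactification $\overline Y$ of $Y$. But $\overline Y$ can be chosen to be a projective bundle over $Z$, so that $H^1(\overline Y,\bQ)=0$. This contradicts the assumption on the genus and proves (ii).

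Both (i) and (ii) descend to $\pi$. Let $D$ be a prime divisor which does not dominate the base. By (i), $\pi(D)$ is a divisor, and every component of $\pi^*(\pi(D))$ dominates it. By (ii), there is only one such component and it has multiplicity one. So $D=\pi^*(\pi(D))$.
\end{proof}

\begin{cor}\label{Cor:Bad}
Let $g$ be the genus of $C$.
\begin{enumerate}
\item If $g\ge1$ and $Z$ has Picard number at least two, then the Cox ring of $X$ is not finitely generated.
\item If $L_0$ is ample on $Z$ and $H^1(C,L_0)\ne0$, then $L=L_0\otimes A^{\otimes t}$ is ample and $H^1(X,L)\ne0$ for all large $t$.
\item If $g\ge2$, then $-K_X$ is not pseudo-effective.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Suppose that the Cox ring is finitely generated. Then there are prime divisors $D_1,\dots,D_s$ such that every effective divisor is linearly equivalent to a non-negative combination of them. The space $\mathsf N=N^1(X)_\bQ/\bQ A$ has dimension at least two, and the degree on $C$ is a non-zero linear form on it. By Proposition~\ref{Prop:Vertical}, each $D_j$ has positive degree or vanishes in $\mathsf N$. On the other hand, if a line bundle $L$ has positive degree on $C$, then $\pi_*L^{\otimes k}\ne0$ for large $k$. Hence $L^{\otimes k}\otimes A^{\otimes t}$ has a non-zero section for large $t$. So the cone spanned by the $D_j$ in $\mathsf N$ is the union of an open half-space and the origin. This cone is not closed, whereas finitely generated cones are.

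(2) For $t>0$ the bundle $L$ is the restriction of an ample bundle on $Z\times\Gr_c(H)$. The sheaf $R^1\pi_*L_0$ is non-zero at a general point. For large $t$, Serre's theorems and the Leray spectral sequence give
\[
H^1(X,L)=H^0\big(\Gr_c(H),R^1\pi_*L_0\otimes\cO(t)\big)\ne0.
\]

(3) Effective divisors have non-negative degree on $C$, and so do their limits. The degree of $-K_X$ on $C$ is $2-2g$.
\end{proof}

\begin{example}\label{Ex:Small}
Let $\Gamma$ have three arrows $1\to2$ and one arrow $1\to3$. Let $M_1=M_3=\bC^3\otimes\bC^a$ and $M_2=\bC^a$, where the arrows $1\to2$ act by the three projections and $1\to3$ acts by the identity. Then $M=E^{\oplus a}$, and $E$ is exceptional because $\End(E)=\bC$ and $\langle E,E\rangle=1$. For $\be=(1,1,2a)$ we get
\[
\Gr_\be(M)=\{(x,\ell,U_3)\in\bP^2\times\bP^{a-1}\times\Gr_{2a}(\bC^{3a}):\ x\otimes\ell\subseteq U_3\}.
\]
This is \eqref{Eq:X} with $\cG=\cO(1,1)$ and $c=a$. The curve $C$ has genus $(a-1)(a-2)/2$. For $a=3$ we obtain an RQG of dimension $19$ whose Cox ring is not finitely generated.

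The same varieties occur for indecomposable representations. Add a vertex $4$ with $M_4=\bC$ and $e_4=1$, and $a$ arrows $2\to4$ acting by the coordinate functions. The new representation is exceptional, for the same reason as $E$, and its quiver Grassmannian is unchanged.
\end{example}

\section{Quiver Grassmannians associated with regular representations}\label{regular}
In Example~\ref{Ex:Small} the role of the third vertex is to impose linear conditions on the subrepresentations of a Kronecker module. For an arbitrary wild quiver we let a regular exceptional representation play this role.

Until the proofs of the two main theorems, $\Gamma$ is connected and wild with exactly three vertices, and $S$ is a regular exceptional representation. It exists by (W1) and is quasi-simple by (W3). By (W2), the category
\[
\cK={}^\perp S=(\tau^{-1}S)^\perp
\]
is equivalent to the category of representations of the Kronecker quiver with $m\ge3$ arrows. We write $\tau_0$ for its Auslander--Reiten translation. For objects of $\cK$, the words regular, preprojective and preinjective refer to $\cK$ unless we mention $\Gamma$.

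The following lemma is in the spirit of \cite{CK}. We include its proof.

\begin{lem}\label{Lem:Eval}
\begin{enumerate}
\item There is an indecomposable regular object $S'\in\cK$ such that $\Ext^i(S,Y)\simeq\Ext^i(S',Y)$ for $i=0,1$, naturally in $Y\in\cK$.
\item If $Y\in\cK$ is preinjective, then the evaluation map
\[
S\otimes\Hom(S,\tau_0Y)\to\tau_0Y
\]
is injective.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $0\to S\to S'\to\tau^{-1}S\to0$ be the almost split sequence. We have $\Hom(\tau^{-1}S,S)=0$, and this sequence spans $\Ext^1(\tau^{-1}S,S)\simeq\bC$. Hence $S'\in\cK$. As a representation of $\Gamma$, it is indecomposable of quasi-length two. By (W3) it is not rigid, so it is regular in $\cK$. The isomorphisms are induced by $S\to S'$, because $\cK=(\tau^{-1}S)^\perp$.

(2) We may assume that $Y$ is indecomposable. It is not projective over $\Gamma$, since it is not projective in $\cK$. We have
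\begin{align*}
\Hom(S,\tau Y)&\simeq\Ext^1(Y,S)^*=0,\\
\Hom(\tau Y,S)&\simeq\Hom(Y,\tau^{-1}S)\simeq\Hom(Y,S')=0,
\end{align*}
where the last equality holds because $Y$ is preinjective and $S'$ is regular. By the second line, the middle term of the universal extension
\[
0\to S\otimes\Ext^1(\tau Y,S)^*\to Y'\to\tau Y\to0
\]
lies in $\cK$. For $J\in\cK$ there are natural isomorphisms
\[
\Hom(J,Y')\simeq\Hom(J,\tau Y)\simeq\Ext^1(Y,J)^*\simeq\Hom(J,\tau_0Y).
\]
Therefore $Y'\simeq\tau_0Y$. Since $\Hom(S,\tau Y)=0$, the first map of the universal extension is the evaluation map.
\end{proof}

We regard an object of $\cK$ as a linear map $Y_1\otimes V\to Y_2$, where $\dim V=m$. The indecomposable injectives are $I_1=(\bC,0)$ and $I_2=(V^*,\bC)$. The functor $\tau_0$ is left exact. On objects without preprojective summands it is exact and fully faithful, and on regular objects it is an equivalence. Since $m\ge3$, both entries of the dimension vector of $\tau_0^kY$ tend to infinity as $k\to\pm\infty$, for every regular $Y\ne0$.

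\begin{lem}\label{Lem:Large}
One can choose $S$ so that $m\ge4$.
\end{lem}
\begin{proof}
For an exceptional representation $E$ of $\Gamma$, consider the rank two lattice $\{\mathbf y:\langle\dimv E,\mathbf y\rangle=0\}$. Let $m(E)$ be the value of $|\langle\mathbf y,\mathbf y'\rangle-\langle\mathbf y',\mathbf y\rangle|$ on a basis of it. This is the number of arrows in the quiver of $E^\perp$. The Coxeter transformation preserves the Euler form, so $m(E)$ is bounded on the preprojective and preinjective representations of $\Gamma$.

Start with any $S$, and let $E=\tau_0^kI_2$ and $E'=\tau_0^{k+1}I_1$. Both $S$ and $E'$ are exceptional and lie in $E^\perp$, and $\langle E',S\rangle=0$. Their Gram matrix has determinant one, so their dimension vectors form a basis of the lattice. Hence
\[
m(E)=\langle S,E'\rangle=\langle S',E'\rangle=\dim(\tau_0^{-k-1}S')_1,
\]
which tends to infinity with $k$. For large $k$, the representation $E$ is thus regular over $\Gamma$ and $m(E)\ge4$. We replace $S$ by $\tau E$.
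\end{proof}

From now on $m\ge4$. For a line $x\in\bP(V^*)$ let $U_x=(x,\bC)\subset I_2$. This object is regular, and $I_2/U_x\simeq I_1^{\oplus(m-1)}$. For any $N\in\cK$ we have
\[
\Hom(N,U_x)\subseteq\Hom(N,I_2)=N_2^*.
\]

\begin{lem}\label{Lem:Bundle}
Let $k\ge1$ be large and let $N=\tau_0^{-k}S'$. Then $\Ext^1(N,U_x)=0$ for all $x$. There is a vector bundle $\cE$ of positive rank on $\bP(V^*)$, with $N_2$ as a separating space of sections, such that
\[
\cE_x^*=\Hom(N,U_x)\subseteq N_2^*,\qquad \det\cE=\cO(\nu),\quad \nu=\dim N_1>0.
\]
\end{lem}
\begin{proof}
The space $\Ext^1(N,U_x)$ is dual to $\Hom(U_x,\tau_0N)$. The only proper non-zero quotient of $U_x$ is $I_1$, which does not embed into a regular object. So a non-zero map $U_x\to\tau_0N$ is injective, and it induces an embedding $\tau_0^{k-1}U_x\to S'$. The dimension of $\tau_0^{k-1}U_x$ is independent of $x$ and tends to infinity. This proves the first claim.

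Let $\Omega=\ker(V\otimes\cO\to\cO(1))$, and let $\cE$ be the cokernel of the map $N_1\otimes\Omega\to N_2\otimes\cO$ given by the structure of $N$. A functional on $N_2$ lies in $\Hom(N,U_x)$ exactly when it kills the image of $N_1\otimes\Omega_x$. Thus $\cE_x^*=\Hom(N,U_x)$. By the first claim this space has dimension
\[
\langle N,U_x\rangle=\dim N_2-(m-1)\nu.
\]
So $N_1\otimes\Omega\to N_2\otimes\cO$ is injective on every fibre, and $\cE$ is a vector bundle with determinant $\cO(\nu)$. In particular $\cE\ne0$. As $H^0(\Omega)=0$, the space $N_2$ embeds into $H^0(\cE)$. Finally, $N_1\otimes V\to N_2$ is onto because $N$ is regular. Hence $\cE$ is a quotient of $N_1\otimes\cO(1)$, and $N_2$ is the image of the separating space $N_1\otimes V$.
\end{proof}

We fix such a $k$ and let $h$ be the rank of $\cE$. For an integer $c>m$ we put
\begin{gather*}
E=\tau_0^kI_2,\qquad a=ch-m+3,\qquad M=E\otimes\bC^a,\\
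Z=\bP(V^*)\times\bP(\bC^a),\qquad \cG=\cE\boxtimes\cO(1),\qquad H=N_2\otimes(\bC^a)^*.
\end{gather*}
Then $E$ is exceptional, $a\ge4$, the space $H$ is separating, and
\[
\dim Z=m+a-2=ch+1.
\]
So these data define a variety $X$ as in \eqref{Eq:X}.

\begin{prop}\label{Prop:Iso}
The variety $X$ is isomorphic to a quiver Grassmannian of the representation $M$ of $\Gamma$.
\end{prop}
\begin{proof}
For $z=(x,\ell)\in Z$ let $U_z=\tau_0^kU_x\otimes\ell\subset M$. Its dimension vector $\mathbf u$ does not depend on $z$. For each vertex $i$ of $\Gamma$ the functor $Y\mapsto(\tau_0^kY)_i$ on $\cK$ is representable, so the spaces $(U_z)_i$ are the kernels of a map of vector bundles on $Z$. Thus the $U_z$ form an algebraic family of subrepresentations of $M$. The quotients are
\[
F_z=M/U_z\simeq\tau_0^k\big(I_2^{\oplus(a-1)}\oplus I_1^{\oplus(m-1)}\big),
\]
of dimension vector $\mathbf f$, say.

Lemma~\ref{Lem:Eval}(1) and adjunction give $\Hom(S,\tau_0^kY)\simeq\Hom(N,Y)$, naturally in $Y\in\cK$. By Lemma~\ref{Lem:Bundle}, this identifies the inclusion $\Hom(S,U_z)\subseteq\Hom(S,M)$ with $\cG_z^*\subseteq H^*$. Moreover $\Ext^1(S,U_z)\simeq\Ext^1(N,U_x)=0$, and $\Ext^1(S,F_z)\simeq\Ext^1(S',F_z)=0$ because $F_z$ is preinjective. Therefore
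\[
\Hom(S,F_z)=H^*/\cG_z^*,\qquad \langle S,F_z\rangle=\dim H-h.
\]

A point of $X$ is the same as a point $z\in Z$ together with a subspace $\Lambda=R^\perp\subset H^*$ of codimension $c$ which contains $\cG_z^*$. To it we attach the subrepresentation
\[
U(z,\Lambda)=U_z+\sum_{\lambda\in\Lambda}\lambda(S)\subseteq M.
\]
The quotient $U(z,\Lambda)/U_z$ is the image of $S\otimes(\Lambda/\cG_z^*)\to F_z$, and this map is injective by Lemma~\ref{Lem:Eval}(2). So there is an exact sequence
\begin{equation}\label{Eq:Seq}
0\to U_z\to U(z,\Lambda)\to S^{\oplus r}\to0,\qquad r=\dim H-h-c.
\end{equation}
In particular $U(z,\Lambda)$ has the constant dimension vector $\be=\mathbf u+r\mathbf s$, where $\mathbf s=\dimv S$. We obtain a morphism $\psi:X\to\Gr_\be(M)$.

We show that $\psi$ is injective. Since $\Hom(U_z,S)=0$, the sequence \eqref{Eq:Seq} shows that $U_z$ is the common kernel of all maps $U(z,\Lambda)\to S$. It determines $\cG_z^*=\Hom(S,U_z)$, and hence $z$, because $H$ is separating. The space $\Hom(S,U(z,\Lambda))$ contains $\Lambda$, and by \eqref{Eq:Seq} its dimension is at most $h+r=\dim\Lambda$. So it equals $\Lambda$.

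It remains to compare dimensions. We have $\langle\mathbf u,\mathbf s\rangle=0$, $\langle\mathbf s,\mathbf s\rangle=1$ and $\langle\mathbf s,\mathbf f\rangle=r+c$. Also
\[
\langle\mathbf u,\mathbf f\rangle=\langle U_x,I_2^{\oplus(a-1)}\oplus I_1^{\oplus(m-1)}\rangle=a+m-2=\dim Z.
\]
It follows that
\[
\dim\Gr_\be(M)=\langle\mathbf u+r\mathbf s,\mathbf f-r\mathbf s\rangle=\dim Z+rc=\dim X.
\]
As $X$ is projective and $\Gr_\be(M)$ is smooth and irreducible, $\psi$ is bijective, and hence an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Wild}]
If $\Gamma$ has more than three vertices, (W1) and (W2) give a perpendicular category whose quiver is connected and wild and has one vertex fewer. Its exceptional objects are exceptional over $\Gamma$. By Lemma~\ref{Lem:Perp} and induction, we may therefore assume that $\Gamma$ has three vertices.

For each $c>m$, Proposition~\ref{Prop:Iso} realizes $X$ as a quiver Grassmannian of $E^{\oplus a}$, with $a=ch-m+3$. We have $\omega_Z=\cO(-m,-a)$ and $\det\cG=\cO(\nu,h)$. So \eqref{Eq:Adj} reads
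\[
\omega_C=\cO(c\nu-m,\ m-3)|_C,
\]
and both entries are positive. Hence $C$ has genus at least two. For $L_0=\cO(1,1)$ the bundle $\omega_C\otimes L_0^{-1}$ is globally generated, so $H^1(C,L_0)\ne0$ by Serre duality. All three parts of Corollary~\ref{Cor:Bad} apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Class}]
Every indecomposable representation of a Dynkin quiver is preprojective. So Corollary~\ref{Cor:Slice} gives (a)$\Rightarrow$(b), and for two vertices it covers all RQGs. The implications (b)$\Rightarrow$(c) and (c)$\Rightarrow$(d),(e),(f) were recalled in Section~\ref{setup}. If (a) fails, then $\Gamma$ is wild with at least three vertices, and each of (d), (e) and (f) fails by Theorem~\ref{Thm:Wild}.
\end{proof}

\end{document}
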